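\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainth}{Theorem}

\numberwithin{equation}{section}

\begin{document}
\title[]{Value distribution of derivatives of iterated polynomials
via linear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary 37F10; Secondary 30C15, 31A15}

\keywords{value distribution, higher derivative, iterated polynomials,
linear differential operator, Chebyshev's inequality}

\begin{abstract}
We give a short proof of the following theorem of Okuyama and Vigny:
if $f\in\bC[z]$ has degree $d>1$, $m\in\bN$, and $a\in\bC\setminus\{0\}$, then
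the solutions of $(f^n)^{(m)}=a$ equidistribute towards the harmonic measure
of the filled-in Julia set of $f$. The proof rests on one elementary
inequality for derivatives of composite polynomials, and uses neither
B\"ottcher coordinates nor any information on bounded Fatou components.

The same inequality also yields Okuyama's complementary theorem
on the value $a=0$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the iterates $f^n$, $n\in\bN=\{1,2,\ldots\}$, of a polynomial
$f\in\bC[z]$ of degree $d>1$. The points with bounded orbit form the
{\em filled-in Julia set} $K(f)$, a compact set with connected complement.
Its {\em Green function} with pole at $\infty$ is given by
\begin{gather}
 g_f=\lim_{n\to\infty}\frac{\log\max\{1,|f^n|\}}{d^n}
 \quad\text{uniformly on }\bC.\label{eq:green}
\end{gather}
This function is continuous and subharmonic on $\bC$, vanishes exactly on
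$K(f)$, and is harmonic and non-constant on $\bC\setminus K(f)$.
With the normalization $\Delta\log|z|=\delta_0$, the {\em harmonic measure}
$\mu_f:=\Delta g_f$ is a probability measure on $\partial K(f)$
(see e.g.\ \cite[\S6.5]{Ransford}).

For a non-constant polynomial $h$ and $a\in\bC$, we write $h^*\delta_a$ for
the sum of the Dirac measures at the zeros of $h-a$, repeated according to
multiplicity. A point $b\in\bC$ is {\em exceptional} for $f$ if
$f^{-1}(b)=\{b\}$. By Brolin's theorem \cite{Brolin},
$(f^n)^*\delta_a/d^n$ tends to $\mu_f$ weakly on $\bP^1=\bC\cup\{\infty\}$
unless $a$ is exceptional. For the first derivatives $(f^n)'$, the
corresponding convergence is due to Gauthier and Vigny \cite{GV} when $a$
avoids a polar set, and to Okuyama \cite{Oku17} when $a\neq0$; see
\cite[\S4]{Oku26} for a rate of convergence off a polar set.
Okuyama and Vigny \cite{OV} then treated derivatives of every order.

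The purpose of this note is to give an elementary proof of their theorem.

\subsection{Non-zero values}
The statement in question is the following.

\begin{mainth}[{Okuyama--Vigny \cite[Theorem 1]{OV}}]\label{th:nonzero}
If $f\in\bC[z]$ has degree $d>1$, $m\in\bN$, and $a\in\bC\setminus\{0\}$, then
\begin{gather}
 \lim_{n\to\infty}\frac{\bigl((f^n)^{(m)}\bigr)^*\delta_a}{d^n-m}=\mu_f
 \quad\text{weakly on }\bP^1.\label{eq:equidist}
\end{gather}
\end{mainth}

Outside $K(f)$, the proof in \cite{OV} computes the asymptotics of
$(f^n)^{(m)}$ in a B\"ottcher coordinate. On $K(f)$, it uses the
classification of cyclic Fatou components to reach a Siegel disk, an estimate
from \cite{Oku17} on the powers of the multiplier, and an induction over all
derivatives of the inverse linearizing map. A different approach, due to
Henriksen, Petersen, and Uhre, applies to general sequences of polynomials
and recovers Theorem \ref{th:nonzero} provided that no bounded Fatou
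component has the whole Julia set as its boundary \cite[Remark 1]{HPU}.

Our argument starts from the factorization $f^n=f^{n-k}\circ f^k$ with $k$
fixed. If $(f^n)^{(m)}-a$ is very small on a disk $B$, then $f^n$ is very
close there to a polynomial $P$ of degree $\le m$, so $f^{n-k}$ is very close
on $f^k(B)$ to the algebraic function $P\circ f^{-k}$. A single linear
differential operator annihilates all these algebraic functions. It sends
$f^{n-k}$ to a polynomial of degree only $d^{n-k}+O(1)$ whose leading
coefficient stays away from $0$, and Chebyshev's inequality limits how small
such a polynomial can be. Letting $n\to\infty$ and then $k\to\infty$ gives
the lower bound we need, in the basin of $\infty$ and in Siegel disks alike.

The existence of linear differential equations for algebraic functions is
classical (see \cite{BCLSS} for the history), and Lemma \ref{th:operator}
below is the usual dimension count. Differential equations were used to
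bound the approximation of algebraic functions, in a formal setting,
by Kolchin \cite{Kolchin}. The way we use $a\neq0$ and the concluding
compactness argument are as in \cite{OV}. The non-archimedean, adelic, and
H\'enon counterparts in \cite{OV} are separate theorems, which we do not
discuss.

\subsection{The value zero}
The assumption $a\neq0$ enters our proof at just one place. A short
substitute for it gives the following.

\begin{mainth}[{Okuyama \cite[Theorem 1]{Oku23}}]\label{th:zero}
If $f\in\bC[z]$ has degree $d>1$ and no exceptional point in $\bC$, then
\eqref{eq:equidist} also holds for $a=0$ and every $m\in\bN$.
\end{mainth}

The original proof adds to \cite{OV} Sullivan's no wandering domains theorem
and a study of the Schr\"oder and Abel equations. These are not needed here.

\subsection*{Organization of the article}
Section \ref{sec:nonzero} is devoted to Theorem \ref{th:nonzero}.
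Subsection \ref{sec:background} states two standard facts,
Subsection \ref{sec:composite} proves the inequality for composite
polynomials, and Subsection \ref{sec:proof} applies it to the iterates of $f$.
Section \ref{sec:zero} contains the supplement for Theorem \ref{th:zero}.

\section{Proof of Theorem \ref{th:nonzero}}\label{sec:nonzero}

\subsection{Background from potential theory}\label{sec:background}
We denote by $B(z,r)$ the closed disk with center $z\in\bC$ and radius $r>0$,
and by $\|\cdot\|_S$ the supremum norm on a compact set $S\subset\bC$.

{\em Chebyshev's inequality.} If $S\subset\bC$ is compact and connected and
$Q(z)=\gamma\prod_{i=1}^N(z-\zeta_i)$ with $N\ge1$, then
\begin{gather}
 \|Q\|_S\ge|\gamma|\Bigl(\frac{\diam S}{4}\Bigr)^N.\label{eq:chebyshev}
\end{gather}
For a real interval this is Chebyshev's classical theorem. In general, rotate
the plane so that the interval $\re S$ has length $\diam S$, and use
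$|z-\zeta_i|\ge|\re z-\re\zeta_i|$.

{\em Compactness and Hartogs's lemma} (\cite[Theorem 4.1.9]{Hormander}).
Let $(u_n)$ be a sequence of subharmonic functions on $\bC$ which is locally
uniformly bounded above and does not tend to $-\infty$ locally uniformly.
Then some subsequence $(u_{n_j})$ converges in $L^1_{\loc}(\bC)$ and almost
everywhere to a subharmonic function $u$, and
\begin{gather}
 \limsup_{j\to\infty}\,\max_Su_{n_j}\le\max_Su
 \quad\text{for every compact }S\subset\bC.\label{eq:hartogs}
\end{gather}

\subsection{Derivatives of composite polynomials}\label{sec:composite}
No dynamics is involved in this subsection. Fix $m\in\bN$ and a non-constant
$h\in\bC[z]$, and write $\partial:=\rd/\rd z$.

\begin{lemma}\label{th:operator}
There are a non-zero operator $L=\sum_{i=0}^\ell q_i\partial^i$ with
$q_i\in\bC[z]$ and rational functions $b_j\in\bC(z)$ such that
\begin{gather}
 (LF)\circ h=\sum_{m<j\le\ell}b_j\cdot(F\circ h)^{(j)}
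 \quad\text{for every }F\in\bC[z].\label{eq:operator}
\end{gather}
\end{lemma}

\begin{proof}
The operator $T:=(1/h')\partial$ acts on $\bC(z)$, and
$T^i(F\circ h)=F^{(i)}\circ h$ by the chain rule.
Since $z$ is algebraic over the subfield $\bC(h)$ of $\bC(z)$, the space
$\bC(z)^{m+1}$ has finite dimension over $\bC(h)$. Hence the vectors
\begin{gather*}
 \bigl(T^i(1),T^i(z),\ldots,T^i(z^m)\bigr),\quad i=0,1,2,\ldots,
\end{gather*}
are linearly dependent over $\bC(h)$. Clearing denominators, we find
$q_0,\ldots,q_\ell\in\bC[z]$, not all zero, such that
$\Lambda:=\sum_{i=0}^\ell(q_i\circ h)T^i$ annihilates $1,z,\ldots,z^m$.
By the Leibniz rule, $\Lambda=\sum_{j=0}^\ell b_j\partial^j$ with
$b_j\in\bC(z)$, and applying $\Lambda$ to $1,z,\ldots,z^m$ in turn shows that
$b_j=0$ for $j\le m$. Both sides of \eqref{eq:operator} are then equal to
$\Lambda(F\circ h)$.
\end{proof}

\begin{lemma}\label{th:inequality}
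Let $B=B(z_0,r)$ and $D=B(z_0,2r)$. There are $c>0$ and $N_0\in\bN$,
depending only on $h,m,B$, such that
\begin{gather*}
 \bigl\|(F\circ h)^{(m)}-a\bigr\|_D\ge c\Bigl(\frac{\diam h(B)}{4}\Bigr)^N
\end{gather*}
for every monic $F\in\bC[z]$ of degree $N\ge N_0$ and every $a\in\bC$.
\end{lemma}

\begin{proof}
Take $L$ from Lemma \ref{th:operator}. Set
$s:=\max\{\deg q_i-i:q_i\neq0\}$, and let $\gamma_i$ be the coefficient of
$z^{i+s}$ in $q_i$ (zero if $i+s<0$). Then
\begin{gather*}
 LF=\chi(N)z^{N+s}+(\text{lower order terms}),\quad\text{where }
 \chi(N):=\sum_{i=0}^\ell\gamma_i\,N(N-1)\cdots(N-i+1).
\end{gather*}
The $\gamma_i$ are not all zero, so $\chi$ is a non-zero polynomial.
Choose $c_1>0$ and $N_0>|s|$ such that $|\chi(N)|\ge c_1$ for $N\ge N_0$.
For such $N$, \eqref{eq:chebyshev} gives
\begin{gather}
 \|(LF)\circ h\|_B=\|LF\|_{h(B)}
 \ge c_1\Bigl(\frac{\diam h(B)}{4}\Bigr)^{N+s}.\label{eq:below}
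\end{gather}

Next, fix a circle $\Gamma=\{|z-z_0|=r'\}$, $r<r'<2r$, passing through no pole
of the $b_j$. For $j>m$, $(F\circ h)^{(j)}$ is the $(j-m)$-th derivative of
$(F\circ h)^{(m)}-a$. So the maximum principle for the polynomial
$(LF)\circ h$, the identity \eqref{eq:operator}, and Cauchy's estimate give
\begin{gather}
 \|(LF)\circ h\|_B\le\|(LF)\circ h\|_\Gamma
 \le\Biggl(\sum_{m<j\le\ell}\frac{(j-m)!\,\|b_j\|_\Gamma}{(2r-r')^{j-m}}\Biggr)
 \bigl\|(F\circ h)^{(m)}-a\bigr\|_D.\label{eq:above}
\end{gather}
The sum in parentheses and the positive number $(\diam h(B)/4)^s$ do not
depend on $F$ or $a$, so the lemma follows from \eqref{eq:below} and
\eqref{eq:above}.
\end{proof}

\subsection{Proof of Theorem \ref{th:nonzero}}\label{sec:proof}
We may assume that $f$ is monic. Indeed, if $\lambda^{d-1}$ is the leading
coefficient of $f$, then the change of variable $z\mapsto\lambda z$ replaces
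$f$ by the monic polynomial $\lambda f(z/\lambda)$ and $a$ by
$\lambda^{1-m}a$. For $d^n>m$, define the subharmonic function
\begin{gather*}
 u_n:=\frac{\log|(f^n)^{(m)}-a|}{d^n}\quad\text{on }\bC.
\end{gather*}
We will show that $u_n\to g_f$ in $L^1_{\loc}(\bC)$.

\subsection*{(I) Upper bound}
For any $z\in\bC$ and $r>0$, Cauchy's estimate gives
\begin{gather*}
 |(f^n)^{(m)}(z)-a|\le(m!\,r^{-m}+|a|)\max\bigl\{1,\|f^n\|_{B(z,r)}\bigr\}.
\end{gather*}
So for fixed $r$, by \eqref{eq:green}, we have
$u_n(z)\le\max_{B(z,r)}g_f+o(1)$ as $n\to\infty$, uniformly in $z$.
Thus $(u_n)$ is locally uniformly bounded above and, letting $r\to0$,
\begin{gather}
 \limsup_{n\to\infty}u_n\le g_f\quad\text{on }\bC.\label{eq:upper}
\end{gather}

\subsection*{(II) Lower bound}
We claim that for any $z_0\in\bC$ and $r>0$,
\begin{gather}
 \liminf_{n\to\infty}\,\max_{B(z_0,2r)}u_n\ge g_f(z_0).\label{eq:lower}
\end{gather}
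Set $\rho_k:=\diam f^k(B(z_0,r))$. Fix $k$, apply Lemma \ref{th:inequality}
with $h=f^k$, $F=f^{n-k}$, and $N=d^{n-k}$, and let $n\to\infty$.
As $c$ and $N_0$ do not depend on $n$, we obtain
\begin{gather}
 \liminf_{n\to\infty}\,\max_{B(z_0,2r)}u_n\ge\frac{\log(\rho_k/4)}{d^k}
 \quad\text{for every }k\in\bN.\label{eq:key}
\end{gather}
There are three cases.
\begin{itemize}
\item[(a)] Suppose that $g_f(z_0)>0$. Being harmonic and non-constant on the
domain $\bC\setminus K(f)$, $g_f$ has no local minimum there, so
$g_f(z_1)<g_f(z_0)$ for some $z_1\in B(z_0,r)$. By \eqref{eq:green}, we have
$d^{-k}\log|f^k(z_0)|\to g_f(z_0)$ and $f^k(z_1)/f^k(z_0)\to0$.
In particular $\rho_k\ge|f^k(z_0)|/2$ for large $k$, and letting $k\to\infty$
in \eqref{eq:key} gives \eqref{eq:lower}.

\item[(b)] Suppose that $g_f(z_0)=0$ and $\rho_k\not\to0$. Letting
$k\to\infty$ in \eqref{eq:key} along a subsequence on which $\rho_k$ stays
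away from $0$ gives \eqref{eq:lower}.

\item[(c)] Suppose that $g_f(z_0)=0$ and $\rho_k\to0$. Cauchy's estimate for
$f^n-f^n(z_0)$ shows that $|(f^n)^{(m)}(z_0)|\le m!\,r^{-m}\rho_n\to0$.
Since $a\neq0$, we get $u_n(z_0)\to0$, which gives \eqref{eq:lower}.
\end{itemize}

\subsection*{(III) Conclusion}
By (I) and (II), the compactness statement in Subsection
\ref{sec:background} applies to every subsequence of $(u_n)$. Let $u$ be any
subharmonic limit so obtained. By \eqref{eq:upper}, $u\le g_f$ almost
everywhere. By \eqref{eq:hartogs} and \eqref{eq:lower},
$\max_{B(z_0,2r)}u\ge g_f(z_0)$ for all $z_0$ and $r$. Letting $r\to0$ and
using the upper semicontinuity of $u$, we get $u\ge g_f$ on $\bC$.

Hence $u_n\to g_f$ in $L^1_{\loc}(\bC)$. Taking Laplacians, we see that
$((f^n)^{(m)})^*\delta_a/d^n\to\mu_f$ as distributions on $\bC$, and the same
holds with $d^n-m$ in the denominator. All the measures in
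\eqref{eq:equidist}, including $\mu_f$, are probability measures on $\bC$,
so the convergence holds weakly on $\bP^1$.\qed

\section{Proof of Theorem \ref{th:zero}}\label{sec:zero}

Only case (c) above used $a\neq0$. In view of \eqref{eq:key}, it therefore
suffices to show that if $f$ is monic and has no exceptional point in $\bC$,
then
\begin{gather}
 \limsup_{k\to\infty}\frac{\log\rho_k}{d^k}\ge0
 \quad\text{for any }z_0\in K(f)\text{ and }r>0.\label{eq:shrink}
\end{gather}
We do this by following the size of a disk inside the successive images of
$B(z_0,r)$, a device familiar from the work of Forn\ae ss and Sibony
\cite{FS} in higher dimension.

Set $h:=f^2$ and $p:=d^2$. The derivatives $h',\ldots,h^{(p-1)}$ have no
common zero. For at such a point $b$, the local degree of $h$ would be $d^2$,
so $b$ and $f(b)$ would both be zeros of order $d-1$ of $f'$. This forces
$f(b)=b$ and $f^{-1}(b)=\{b\}$, contrary to the assumption.
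By compactness, there is $\eta\in(0,1]$ such that
\begin{gather*}
 \max_{1\le j<p}|h^{(j)}|\ge p!\,\eta\quad\text{on }K(f).
\end{gather*}

Let $z\in K(f)$, $0<t\le1$, and $w\in\bC\setminus h(B(z,t))$. All $p$ zeros of
$h-w$ are at distance $>t$ from $z$, so differentiating the factorization of
$h-w$ gives $|h^{(j)}(z)|<p!\,t^{-j}|h(z)-w|$ for $1\le j<p$.
Hence $|h(z)-w|>\eta t^{p-1}$. In other words,
\begin{gather*}
 h(B(z,t))\supset B\bigl(h(z),\eta t^{p-1}\bigr).
\end{gather*}
Since $h(K(f))\subset K(f)$, it follows that
$h^k(B(z_0,r))\supset B(h^k(z_0),t_k)$, where $t_0:=\min\{1,r\}$ and
$t_{k+1}:=\eta t_k^{p-1}$. As $p-1\ge2$, we have
$\eta t_{k+1}\ge(\eta t_k)^{p-1}$, so
$\rho_{2k}\ge\eta t_k\ge(\eta t_0)^{(p-1)^k}$ and
\begin{gather*}
 \frac{\log\rho_{2k}}{d^{2k}}\ge\Bigl(1-\frac1p\Bigr)^k\log(\eta t_0)\to0
 \quad\text{as }k\to\infty.
\end{gather*}
This proves \eqref{eq:shrink}, and with it Theorem \ref{th:zero}.\qed

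\begin{thebibliography}{99}

\bibitem{BCLSS}
Alin Bostan, Fr\'ed\'eric Chyzak, Gr\'egoire Lecerf, Bruno Salvy, and \'Eric Schost.
\newblock Differential equations for algebraic functions.
\newblock In {\em ISSAC 2007}, pages 25--32. ACM, New York, 2007.

\bibitem{Brolin}
Hans Brolin.
\newblock Invariant sets under iteration of rational functions.
\newblock {\em Ark. Mat.}, 6:103--144, 1965.

\bibitem{FS}
John Erik Forn\ae ss and Nessim Sibony.
\newblock Complex dynamics in higher dimension. II.
\newblock In {\em Modern methods in complex analysis}, volume 137 of
{\em Ann. of Math. Stud.}, pages 135--182. Princeton University Press, 1995.

\bibitem{GV}
Thomas Gauthier and Gabriel Vigny.
\newblock Distribution of points with prescribed derivative in polynomial dynamics.
\newblock {\em Riv. Math. Univ. Parma (N.S.)}, 8(2):247--270, 2017.

\bibitem{HPU}
Christian Henriksen, Carsten Lunde Petersen, and Eva Uhre.
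\newblock Value distributions of derivatives of $K$-regular polynomial families.
\newblock arXiv:2312.14655.

\bibitem{Hormander}
Lars H\"ormander.
\newblock {\em The analysis of linear partial differential operators. I},
volume 256 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer-Verlag, Berlin, 1983.

\bibitem{Kolchin}
Ellis R. Kolchin.
\newblock Rational approximation to solutions of algebraic differential equations.
\newblock {\em Proc. Amer. Math. Soc.}, 10:238--244, 1959.

\bibitem{Oku17}
Y\^usuke Okuyama.
\newblock Value distribution of the sequences of the derivatives of iterated polynomials.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 42(2):563--574, 2017.

\bibitem{Oku23}
Y\^usuke Okuyama.
\newblock Equidistribution of the zeros of higher order derivatives in polynomial dynamics.
\newblock arXiv:2309.03296.

\bibitem{Oku26}
Y\^usuke Okuyama.
\newblock Selberg and Brolin on value distribution of complex dynamics.
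\newblock arXiv:2602.08454.

\bibitem{OV}
Y\^usuke Okuyama and Gabriel Vigny.
\newblock Value distribution of derivatives in polynomial dynamics.
\newblock {\em Ergodic Theory Dynam. Systems}, 41(12):3780--3806, 2021.
\newblock arXiv:1904.06858.

\bibitem{Ransford}
Thomas Ransford.
\newblock {\em Potential theory in the complex plane}, volume 28 of
{\em London Mathematical Society Student Texts}.
\newblock Cambridge University Press, Cambridge, 1995.

\end{thebibliography}

\end{document}
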